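# The vanishing conditions for tropical Poincaré duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Aksnes deduces tropical Poincaré duality for a balanced fan of dimension $d\ge2$ from duality for the stars of its nonzero faces and the vanishing of $d^2-1$ tropical Borel–Moore homology groups.

We determine which of these groups must be checked. The bidegrees fall into $d(d+1)/2$ pairs, and over a field a set of vanishing conditions suffices exactly when it meets every pair. A version holds over all commutative rings. Necessity comes from a construction of unimodular fans of weight one that realize every table of ranks compatible with the pairing. When the stars are matroidal, about half of the remaining conditions hold automatically over $\mathbb Q$.

## 1. Introduction

Let $\Sigma$ be a rational fan of dimension $d$ and $R$ a commutative ring. The theory of [IKMZ19] provides cohomology groups $H^q(\Sigma,\mathcal F^p_R)$ and Borel–Moore homology groups $H_q^{BM}(\Sigma,\mathcal F_p^R)$. Balanced weights $w$ give a fundamental class and cap products
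$$\frown[\Sigma,w]\colon H^q(\Sigma,\mathcal F^p_R)\to H^{BM}_{d-q}(\Sigma,\mathcal F^R_{d-p}).$$
The fan satisfies *tropical Poincaré duality* (TPD) when all of them are bijective. It is a *local TPD space* when the star of every face satisfies TPD. Bergman fans of matroids are examples [JSS19, JRS18], as are quasilinear fans over $\mathbb Q$ [AP24a]. We call $\Sigma$ a *punctured TPD space* when the star of every face other than the vertex satisfies TPD.

Aksnes [Aks21, Theorem 5.4] proved that a punctured TPD space of dimension $d\ge2$ over a principal ideal domain satisfies TPD, provided that $H_q^{BM}(\Sigma,\mathcal F_p^R)=0$ for all $p$ and all $q\neq d$. He showed that this hypothesis cannot be dropped, and derived a characterization of local TPD spaces [Aks21, Example 5.6, Theorem 5.10]. Amini and Piquerez state the criterion with the same hypothesis [AP24a, Section 1.5]. The groups with $q=0$ always vanish, which leaves $d^2-1$ conditions.

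**Question 1.1.** Which of these vanishing conditions are needed?

Put
$$B_d=\{0,\dots,d\}\times\{1,\dots,d\},\qquad (p,q)^*=(d-p,\,d+1-q).$$
This involution of $B_d$ has no fixed point, so it has $d(d+1)/2$ orbits. Let $S\subseteq B_d$ be a set of bidegrees with $q<d$. We call $S$ *complete* if it meets every orbit. We call it *closed downwards* if $(p,q)\in S$ and $q>1$ imply $(p,q-1)\in S$. Our main result answers the question.

**Theorem 4.8.** *Let $d\geq2$ and let $R$ be a nonzero commutative ring. Assume that $R$ contains a field or that $S$ is closed downwards. The following are equivalent.*

1. *Every $d$-dimensional punctured TPD space over $R$ with $H_q^{BM}(\Sigma,\mathcal F_p^R)=0$ for all $(p,q)\in S$ satisfies TPD over $R$.*
2. *The set $S$ is complete.*

*For arbitrary nonzero $R$ and arbitrary $S$, the equivalence holds if (1) also assumes $H^q_c(\Sigma,\mathcal F^p_R)=0$ for $(p,q)\in S$.*

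For instance, over any ring it is enough to check the degrees $q\le(d+1)/2$. It is also enough that the link is connected and that the groups with $q\le p$, $q<d$ vanish. Corollary 3.4 sharpens the characterization of local TPD spaces in the same way.

The harder direction is necessity, which leads to a second question.

**Question 1.2.** In which ways can a punctured TPD space fail to satisfy TPD?

The failure is measured by groups $D_{p,q}(\Sigma;R)$ for $(p,q)\in B_d$. They equal $H_q^{BM}(\Sigma,\mathcal F^R_p)$ for $q<d$, and the cokernel of the cap product for $q=d$. Over a field their dimensions are invariant under $*$. This is the only constraint.

**Theorem 4.7.** *Let $d\ge2$ and let $(g_{p,q})_{(p,q)\in B_d}$ be nonnegative integers with $g_{p,q}=g_{d-p,d+1-q}$. There is a unimodular $d$-dimensional fan $\Sigma$, balanced with all weights one, which is a punctured TPD space over every commutative ring $R$ and has $D_{p,q}(\Sigma;R)\cong R^{g_{p,q}}$.*

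Fans that are tropical manifolds away from the vertex are more rigid.

**Theorem 5.1.** *Let $\Sigma$ be a $d$-dimensional fan with all weights one. Suppose that the reduced star of every face other than the vertex is supported on a Bergman fan. Then $H_q^{BM}(\Sigma,\mathcal F_p^{\mathbb Q})=0$ for $p+2\le q\le d-p-1$.*

The symmetry $*$ is a form of Poincaré duality on the link of an isolated singularity. Related dualities for tropical manifolds and for tropical intersection homology appear in [GS23, Kam26]. Our proof reuses the double complex of [Aks21, Proposition 5.3]. Individual fans with nonvanishing lower homology were known, for example from [Aks21, Example 5.6].

For $p=0$, Theorem 5.1 concerns the rational homology of the link, which is studied in [Hac08, HSWW26]. Its proof follows the Akizuki–Nakano identity [AN54]. The same classical model lies behind the Artin-type vanishing theorem for fans in [Pos26], and we claim no novelty for that method.

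### Organization

Section 2 fixes notation. Section 3 proves that complete sets suffice. Section 4 constructs the fans of Theorem 4.7 and deduces Theorem 4.8. Section 5 treats matroidal stars.

## 2. Preliminaries

We recall the complexes that compute the homology of stars, following [Aks21, Section 3], and then define the groups $D_{p,q}$.

### 2.1. Fans, stars and cap products

Fans are rational with respect to a lattice $N$, of pure dimension $d$, and have a vertex $v$. Let $N_\sigma$ be the saturated sublattice spanned by a face $\sigma$. We set
$$\mathcal F_p^{\mathbb Z}(\sigma)=\sum_{\alpha\succeq\sigma}\textstyle\bigwedge^pN_\alpha,\qquad \mathcal F_p^R=\mathcal F_p^{\mathbb Z}\otimes R,\qquad \mathcal F^p_R=\operatorname{Hom}_R(\mathcal F_p^R,R).$$
All these modules are free. The ring is omitted from the notation when it is clear.

Orient the faces, and let $\nu_\alpha$ be the positive generator of $\bigwedge^dN_\alpha$ for each facet $\alpha$. Weights $w(\alpha)\in R$ are non-zero-divisors. The fan is *$R$-balanced* if $(w(\alpha)\nu_\alpha)_\alpha$ is a Borel–Moore cycle.

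For a face $\gamma$, let $C_p(\gamma)$ be the cellular chain complex with terms
$$C_p(\gamma)_q=\bigoplus_{\sigma\succeq\gamma,\ \dim\sigma=q}\mathcal F_p(\sigma).$$
It computes the Borel–Moore homology of the star of $\gamma$. The dual of $C_p(v)$ computes $H^\bullet_c(\Sigma,\mathcal F^p)$. For $d\geq 1$ we have $H_0(C_p(v))=0$, since $\mathcal F_p(v)$ is generated by the values of $\mathcal F_p$ on the rays.

The cohomology of a star is concentrated in degree zero, and its cap product is the injective map
$$c_\gamma\colon\mathcal F^{d-p}(\gamma)\to H_d(C_p(\gamma)),\qquad u\mapsto\big(u|_\alpha\,\lrcorner\,w(\alpha)\nu_\alpha\big)_{\alpha\succeq\gamma}.$$

### 2.2. The defect groups

Let $K_p(\gamma)$ be the quotient of $C_p(\gamma)$ by the image of $c_\gamma$. The star of $\gamma$ satisfies TPD exactly when $K_p(\gamma)$ is acyclic for all $p$.

**Definition 2.1.** The *defect groups* of $\Sigma$ are $D_{p,q}(\Sigma;R)=H_q(K_p(v))$, for $(p,q)\in B_d$.

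Thus a fan of positive dimension satisfies TPD exactly when its defect groups vanish.

The *reduced star* $\Sigma^\gamma$ is the fan in $N/N_\gamma$ formed by the images of the faces $\sigma\succeq\gamma$. A choice of complement to $N_\gamma$ in $N$ gives
$$\mathcal F_p(\sigma)=\bigoplus_i\textstyle\bigwedge^iN_\gamma\otimes\mathcal F_{p-i}(\sigma/\gamma),$$
compatibly with boundaries and contractions up to sign. Hence $\bigoplus_pC_p(\gamma)$ and $\bigoplus_pK_p(\gamma)$ are sums of copies of the corresponding complexes at the vertex of $\Sigma^\gamma$, shifted by $\dim\gamma$. In particular, the star of $\gamma$ satisfies TPD if and only if $\Sigma^\gamma$ does.

## 3. Duality from partial vanishing

In Section 3.1 we identify defect groups with compactly supported cohomology. In Section 3.2 we deduce criteria for TPD and for local TPD.

### 3.1. Symmetry of the defect

**Proposition 3.1.** *Let $\Sigma$ be a $d$-dimensional punctured TPD space over a commutative ring $R$. For $2\le q\le d$,*
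$$D_{p,q}(\Sigma;R)\cong H_c^{d+1-q}(\Sigma,\mathcal F_R^{d-p}).$$

*Proof.* Let $G$ be a covariant functor from the face poset to bounded chain complexes. Its compactly supported cellular cochains form a double complex. Write $T(G)$ for the total complex, so that $T(G)_n=\bigoplus_\gamma G(\gamma)_{n+\dim\gamma}$.

For $\gamma\preceq\kappa$, the projection $C_p(\gamma)\to C_p(\kappa)$ is a chain map compatible with $c_\gamma$ and $c_\kappa$. Placing $\mathcal F^{d-p}$ in degree $d$, we obtain an exact sequence
$$0\to T(\mathcal F^{d-p})\to T(C_p)\to T(K_p)\to0.$$
By definition, $H_n(T(\mathcal F^{d-p}))=H_c^{d-n}(\Sigma,\mathcal F^{d-p})$.

The complex $T(C_p)$ has one summand $\mathcal F_p(\sigma)$ for each pair $\gamma\preceq\sigma$. Filter it by $\dim\sigma$. The contribution of $\sigma\ne v$ to the graded complex is $\mathcal F_p(\sigma)$ tensored with the augmented cochain complex of a polytope, which is acyclic. So $H_n(T(C_p))=0$ for $n\neq0$.

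Since $K_p(\gamma)$ is acyclic for $\gamma\ne v$, the projection $T(K_p)\to K_p(v)$ is a quasi-isomorphism. For $q\ge2$, the connecting map $H_q(T(K_p))\to H_{q-1}(T(\mathcal F^{d-p}))$ is therefore the required isomorphism. ∎

**Corollary 3.2.** *If moreover $R$ is a field and $d\ge2$, then $\dim D_{p,q}=\dim D_{d-p,d+1-q}$ for all $(p,q)\in B_d$.*

*Proof.* Every orbit has a member with $q\ge2$. For this member $d+1-q<d$, so $H_c^{d+1-q}(\Sigma,\mathcal F^{d-p})$ is dual to $D_{d-p,d+1-q}$. ∎

### 3.2. Criteria for TPD and local TPD

**Theorem 3.3.** *Let $\Sigma$ be a punctured TPD space of dimension $d\ge2$ over a commutative ring $R$. Let $S$ be complete, and suppose $H_q^{BM}(\Sigma,\mathcal F_p^R)=0$ for $(p,q)\in S$. Then $\Sigma$ satisfies TPD in each of the following cases:*

1. *$H^q_c(\Sigma,\mathcal F^p_R)=0$ for $(p,q)\in S$;*
2. *$R$ contains a field;*
3. *$S$ is closed downwards.*

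*Proof.* Let $(p,q)\in S$, so that $D_{p,q}=0$. In case (1), Proposition 3.1 gives $D_{d-p,d+1-q}=0$ as well. Since $S$ is complete, all defect groups vanish.

In case (2), $C_p(v)$ is obtained by extending scalars from a complex over a field. So $H_q^{BM}(\Sigma,\mathcal F_p)$ and $H^q_c(\Sigma,\mathcal F^p)$ are free of the same rank, and (1) holds.

In case (3), $C_p(v)$ is a nonnegatively graded complex of free modules that is exact in degrees at most $q$. It is then split exact in those degrees, and so is its dual. Again (1) holds. ∎

**Corollary 3.4.** *For each $c\ge2$ let $S_c\subseteq B_c$ be complete, and closed downwards unless $R$ contains a field. An $R$-balanced fan $\Sigma$ is a local TPD space over $R$ if and only if*

- *the stars of its faces of codimension at most one satisfy TPD, and*
- *$H_q^{BM}(\Sigma^\gamma,\mathcal F_p^R)=0$ for every face $\gamma$ of codimension $c\ge2$ and every $(p,q)\in S_c$.*

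*Proof.* Necessity is clear. For sufficiency, we show by induction on the codimension of $\gamma$ that $\Sigma^\gamma$ satisfies TPD. The reduced stars of $\Sigma^\gamma$ at nonzero faces are the fans $\Sigma^\kappa$ with $\kappa\succ\gamma$. Hence $\Sigma^\gamma$ is a punctured TPD space by induction, and Theorem 3.3 applies. ∎

## 4. Fans with prescribed homology

In this section $d\ge2$, and coefficients are integers unless stated otherwise. We first work with fans whose cones may overlap (Section 4.1). Section 4.2 removes overlaps and negative weights without changing the homology below degree $d$. Section 4.3 builds one example for each orbit of $*$, and Section 4.4 assembles them.

### 4.1. Virtual fans

**Definition 4.1.** A *virtual fan* consists of

- a finite simplicial complex $\Delta$, including the empty face, whose facets have $d$ vertices;
- a lattice $N$ and a vector $u_y\in N$ for each vertex $y$, such that the vectors of each facet are part of a basis;
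- a weight $w(\eta)=\pm1$ for each facet $\eta$.

We write $N_\sigma$ for the span of the $u_y$ with $y\in\sigma$, and call faces with $d-1$ vertices *ridges*. Every ridge $\beta$ must satisfy the balancing condition
$$\sum_{y:\ \beta\cup y\text{ is a facet}}w(\beta\cup y)\,u_y\in N_\beta.$$

We define $\mathcal F_p(\sigma)$ and $C_p(\tau)$ by the formulas of Section 2.1, placing a face with $q$ vertices in degree $q$. Put $\mathcal F=\bigoplus_p\mathcal F_p$ and $C=\bigoplus_pC_p$. For $q<d$, put
$$H_{p,q}(\Delta)=H_q(C_p(\emptyset)).$$

**Definition 4.2.** A virtual fan is

- *embedded* if the vectors $u_y$ define an injective map from the cone over $\Delta$ to $N_{\mathbb R}$;
- *colored* if $N=N_1\oplus\dots\oplus N_d$ and the vertices are properly colored by $1,\dots,d$, with $u_y\in N_i$ whenever $y$ has color $i$;
- *regular* if the following two conditions hold.
  - (R1) If a ridge $\beta$ lies in $k$ facets $\beta\cup y$, then the $k$ vectors $u_y$ have rank $k-1$ modulo $N_\beta$.
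  - (R2) $H_q(C(\tau))=0$ for all $\tau\ne\emptyset$ and $q<d$.

Balancing bounds the rank in (R1) by $k-1$, so only the lower bound needs checking.

An embedded regular virtual fan is a unimodular balanced fan, and it is a punctured TPD space over every ring. Indeed, its facet stars satisfy TPD because the weights are units. A one-dimensional fan with unit weights satisfies TPD when it is uniquely balanced [Aks21, Theorem 4.8], so (R1) gives TPD in codimension one. By (R2), Corollary 3.4 applies to each $\Sigma^\gamma$ with $\gamma\ne v$. The integral complexes $K_p(\gamma)$ are then bounded acyclic complexes of free groups, and they stay acyclic after tensoring with $R$.

### 4.2. Connected sums and embeddings

Let $\Delta'$ and $\Delta''$ be virtual fans in lattices $N'$ and $N''$. Identify a facet of one with a facet of the other, and call the common simplex $\eta$. If necessary, negate all weights of $\Delta''$ so that the two weights of $\eta$ are opposite. Let $Y=\Delta'\cup_\eta\Delta''$, with vectors in the pushout $N=N'\oplus_{N_\eta}N''$.

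The *connected sum* is $\Delta'\#\Delta''=Y\setminus\{\eta\}$. By balancing, every ridge of $\eta$ lies in another facet, so this is a virtual fan. It is colored if both summands are colored and the identification preserves colors.

**Lemma 4.3.** *If $\Delta'$ and $\Delta''$ are regular, then so is $\Delta=\Delta'\#\Delta''$, and $H_{p,q}(\Delta)\cong H_{p,q}(\Delta')\oplus H_{p,q}(\Delta'')$ for $q<d$.*

*Proof.* Nothing changes at faces not contained in $\eta$.

Let $\beta=\eta\setminus y$ be a ridge lying in $k'$ facets of $\Delta'$ and $k''$ facets of $\Delta''$. Modulo $N_\beta$, balancing expresses $u_y$ as an integer combination of the other vectors on either side. So those vectors still have ranks $k'-1$ and $k''-1$. Their spans meet inside $N_\eta/N_\beta$, so together the $k'+k''-2$ vectors have rank at least $k'+k''-3$. This proves (R1).

The same relation shows that $\bigwedge N_\eta$ is contained in the sum of the $\bigwedge N_\alpha$ over the other facets $\alpha\supset\beta$. Hence the cosheaf $\mathcal F$ of $\Delta$ is the restriction of that of $Y$.

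For $\sigma\subseteq\eta$ we have $\mathcal F^Y(\sigma)=\mathcal F^{\Delta'}(\sigma)+\mathcal F^{\Delta''}(\sigma)$. The two summands meet in $\bigwedge N'\cap\bigwedge N''=\bigwedge N_\eta$. Fix $\tau\subsetneq\eta$. The kernel of the surjection
$$C^{\Delta'}(\tau)\oplus C^{\Delta''}(\tau)\to C^Y(\tau)$$
is the complex of faces between $\tau$ and $\eta$ with constant coefficients $\bigwedge N_\eta$. It is acyclic, so the surjection is a quasi-isomorphism.

There is also an exact sequence
$$0\to C^\Delta(\tau)\to C^Y(\tau)\to\textstyle\bigwedge N_\eta\to0,$$
with the last term in degree $d$. Contracting the fundamental chain of $\Delta'$ with elements of $\bigwedge N^*$ gives $d$-cycles in $C^Y(\tau)$. Their $\eta$-components exhaust $\bigwedge N_\eta$, because $N_\eta$ is a direct summand of $N$. Thus $H_q(C^\Delta(\tau))=H_q(C^Y(\tau))$ for $q<d$. Taking $\tau\ne\emptyset$ gives (R2), and taking $\tau=\emptyset$ gives the formula. ∎

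The next proof uses two operations. The first is a tropical modification; see [AP24a] for modifications of embedded local TPD spaces. The second cancels a negative cone by adding a positive fan, an idea used in [BH17].

**Proposition 4.4.** *Let $\Delta$ be a colored regular virtual fan. There is an embedded regular virtual fan with all weights one and the same groups $H_{p,q}$, $q<d$.*

*Proof.* *Step 1: splitting a vertex.* Let $y$ have color $i$. Replace $N_i$ by $N_i\oplus\mathbb Ze$, and replace $y$ by two nonadjacent vertices $y',y''$, each with the same link and color as $y$. Set
$$u_{y'}=e,\qquad u_{y''}=u_y-e,$$
and let the new facets inherit their weights. In a colored virtual fan every balancing sum is zero, since it lies both in one summand of $N$ and in the sum of the others. So the result $\widetilde\Delta$ is again a colored virtual fan.

It satisfies (R1). At a ridge in the link of $y$, the number of vectors and their rank both grow by one. At any other ridge, the vectors are those of the corresponding ridge of $\Delta$.

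For $\sigma$ in the link of $y$, put $G(\sigma)=\sum_{\eta\supseteq\sigma\cup y}\bigwedge N_{\eta\setminus y}$, the sum being over facets. This group involves no vector of color $i$. Writing $G=G(\sigma)$, we get
$$\begin{aligned}
\mathcal F(\sigma\cup y)&=G\oplus u_y\wedge G,&\widetilde{\mathcal F}(\sigma\cup y')&=G\oplus e\wedge G,\\
\widetilde{\mathcal F}(\sigma)&=\mathcal F(\sigma)\oplus e\wedge G,\qquad&\widetilde{\mathcal F}(\sigma\cup y'')&=G\oplus(u_y-e)\wedge G.
\end{aligned}$$
All other values are unchanged. Orient simplices by the order of the colors.

If $\tau$ contains $y'$ or $y''$, then $\widetilde C(\tau)$ is isomorphic to the complex of the corresponding face of $\Delta$. Otherwise $\widetilde C(\tau)$ is the direct sum of the following three subcomplexes, where $\sigma\supseteq\tau$ runs over the link of $y$ and $g,h\in G(\sigma)$.

- The first consists of the old summands at faces not containing $y$, together with the chains
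$$(g+e\wedge h)[\sigma\cup y']+((u_y-e)\wedge h)[\sigma\cup y''].$$
Sending this chain to $(g+u_y\wedge h)[\sigma\cup y]$ identifies the subcomplex with $C(\tau)$.
- The second is spanned by the chains $g[\sigma\cup y'']-g[\sigma\cup y']$. It is zero or isomorphic to a direct summand of $C(\tau\cup y)$, so it has no homology below degree $d$.
- The third is spanned by the chains $(e\wedge g)[\sigma\cup y']$ and $(e\wedge g)[\sigma]$. It is the cone of an isomorphism, hence acyclic.

So $\widetilde\Delta$ is regular and has the same groups $H_{p,q}$ as $\Delta$.

*Step 2: embedding.* Split every original vertex $y$ once, with new basis vector $e_y$. A face contains at most one of $y',y''$. The $e_y$-coordinate of a point in its cone is the coefficient of $u_{y'}$ minus the coefficient of $u_{y''}$, so it determines both coefficients. The virtual fan is therefore embedded.

*Step 3: positive weights.* Let $E$ be the fan in $\mathbb Z^{2d+1}/\mathbb Z(1,\dots,1)$ whose cones are spanned by at most $d$ of the standard generators, with weights one. It satisfies (R1). It is supported on the Bergman fan of a uniform matroid, so it satisfies (R2) and $H_{p,q}(E)=0$ for $q<d$ [JRS18, Section 5].

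Let $\eta$ be a facet of $E$. Any $d$ of the remaining $d+1$ generators are independent modulo $N_\eta$. Hence $|E|$ meets the linear span of $\eta$ only in the cone $\eta$, and the connected sum of an embedded virtual fan with $E$ is embedded. Take such a sum at each facet of weight $-1$, and apply Lemma 4.3. ∎

### 4.3. Doubling inside a product of lines

We need a standard fact on extending colorings (compare [Izm05]), and include its proof.

**Lemma 4.5.** *Let $P$ be a finite simplicial complex of dimension less than $k$, properly colored by a set $A$ with $|A|>k$. The cone $o*P$ has a subdivision that leaves $P$ unchanged and to which the proper coloring extends.*

*Proof.* We use induction on $k$. Give $o$ any color $i\in A$; this settles the case $k=0$. For each vertex $y$ of $P$ of color $i$, subdivide the edge $oy$ stellarly at a point $m_y$. No simplex contains two such edges. The star of $oy$ becomes the join of the two points $o,y$ with the cone $m_y*\operatorname{lk}_P(y)$. The link has dimension less than $k-1$ and is colored by $A\setminus i$. Subdivide and color this cone by induction, using $A\setminus i$. ∎

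**Proposition 4.6.** *Let $(p,q)\in B_d$ with $p+q\le d$. There is a colored regular virtual fan $\Delta$ such that, for $s<d$, the group $H_{r,s}(\Delta)$ is $\mathbb Z$ if $(r,s)\in\{(p,q),(p,q)^*\}$ and is zero otherwise.*

*Proof.* Let $\ell\subset\mathbb R^2$ be the tropical line, with primitive vectors $a,b,c$ summing to zero. The product $\ell^d$, in $N=(\mathbb Z^2)^d$, is supported on the Bergman fan of a parallel connection of copies of $U_{2,3}$. Write $|x_i|$ for the lattice length of $x_i\in\ell$, and let
$$L_0=\Big\{x\in\ell^d:\sum_i|x_i|=1\Big\}$$
be the link. We regard $\mathcal F^r$ as a constructible sheaf on $L_0$, and write $\mathcal F_r(x)$ for the value of $\mathcal F_r$ on the smallest cone containing $x$.

*Step 1: a subspace with one extra class.* Identify $\mathbb R_{\ge0}a\cup\mathbb R_{\ge0}b$ with $\mathbb R$, taking $a=1$ and $b=-1$. This gives $\mathbb R^d\subset\ell^d$. For $I\subseteq\{1,\dots,d\}$ and $\epsilon\in\{\pm1\}^I$, set
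$$O_{I,\epsilon}=\{x\in\mathbb R^d:\epsilon_ix_i\ge0\text{ for }i\in I\}.$$
Let $e_{I,\epsilon}$ be the wedge product over $i\in I$ of the vector $a$ or $b$ of the $i$-th factor, according to $\epsilon_i$. These multivectors are linearly independent. For $x\in\mathbb R^d$, those with $|I|=r$ and $x\in O_{I,\epsilon}$ form a basis of $\mathcal F_r(x)$. Hence $\mathcal F^r|_{\mathbb R^d}$ is the direct sum of the constant sheaves $\mathbb Z$ on the closed sets $O_{I,\epsilon}$ with $|I|=r$.

Choose a $q$-dimensional subspace $V\subseteq\mathbb R^{d-p}$ on which any $q$ coordinates are independent. Put
$$X=\mathbb R_{\ge0}^p\times V,\qquad Z=X\cap L_0.$$
Each $X\cap O_{I,\epsilon}$ is a convex polyhedral cone. So $Z\cap O_{I,\epsilon}$ is empty or contractible, unless this cone is a nonzero linear space.

Suppose it is one. Then $I\supseteq\{1,\dots,p\}$ and $\epsilon_1=\dots=\epsilon_p=-1$. The coordinates in $J=I\setminus\{1,\dots,p\}$ vanish on the cone, so $|J|<q$. They are then independent on $V$, and take the values $\epsilon_j$ at some point of the cone. This forces $J=\emptyset$. Thus there is exactly one exceptional pair $(I,\epsilon)$. It has $|I|=p$ and $Z\cap O_{I,\epsilon}\cong S^{q-1}$.

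Let $n_r$ count the pairs with $|I|=r$ and $Z\cap O_{I,\epsilon}\ne\emptyset$. Write $[\,\cdot\,]$ for $1$ or $0$ according as a statement holds or not. Then $H^j(Z,\mathcal F^r)$ is free, and
$$\operatorname{rk}H^j(Z,\mathcal F^r)=n_r\,[j=0]+[(r,j+1)=(p,q)],\qquad\operatorname{rk}\sum_{x\in Z}\mathcal F_r(x)=n_r.\tag{4.1}$$

*Step 2: the double of a neighborhood.* Subdivide $L_0$ so that $Z$ is a full subcomplex. Let $f\colon L_0\to[0,1]$ be linear on simplices, equal to $0$ at the vertices of $Z$ and to $1$ at the other vertices. Put
$$W=\{f\le\tfrac12\},\qquad M=\{f=\tfrac12\},\qquad U=\{f<1\}.$$
The open segments joining $f^{-1}(0)$ to $f^{-1}(1)$ within simplices identify $f^{-1}(0,1)$ with $M\times(0,1)$. Each segment stays in one open cone of $\ell^d$. Shrinking along the segments shows that $U$, $W$ and $Z$ have the same cohomology with coefficients in $\mathcal F^r$.

Let $L=W_+\cup_MW_-$ be the union of two copies of $W$, and let $\pi\colon L\to W$ be the folding map. We equip $L$ with the sheaves $\pi^{-1}\mathcal F^r$, again written $\mathcal F^r$. Let $Z_\pm\subset W_\pm$ be the copies of $Z$.

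There is a homeomorphism $L\setminus Z_-\to U$. It equals $\pi$ on $W_+$, and it sends a point of $W_-$ at level $t$ to the point at level $1-t$ on the same segment. The image of $x$ lies in the same open cone as $\pi(x)$, so this homeomorphism identifies the sheaves. The same applies to $L\setminus Z_+$. Thus $L$ with its sheaves is locally isomorphic to $L_0$.

The restriction $H^j(L,\mathcal F^r)\to H^j(Z_-,\mathcal F^r)$ is split by $\pi^*$. Therefore
$$H^j(L,\mathcal F^r)\cong H^j(Z,\mathcal F^r)\oplus H^j_c(U,\mathcal F^r).$$
On a $d$-dimensional tropical manifold, the integral Verdier dual of $\mathcal F^r$ is $\mathcal F^{d-r}[d]$ [GS23, Theorem 6.2]. We apply this to the open subset $\mathbb R_{>0}U\cong U\times\mathbb R$ of $\ell^d$. All groups are finitely generated and those in (4.1) are free, so
$$H^j(L,\mathcal F^r)\cong H^j(Z,\mathcal F^r)\oplus H^{d-1-j}(Z,\mathcal F^{d-r})^*.\tag{4.2}$$

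*Step 3: a virtual fan on $L$.* Triangulate $L$ so that $W_\pm$ are subcomplexes and $\pi$ embeds each simplex linearly in a simplex of $L_0$. For a simplex $\sigma$, let $A(\sigma)$ be the set of $i$ such that $\pi(x)_i\neq0$ on the interior of $\sigma$. These sets increase with $\sigma$, and $|A(\sigma)|>\dim\sigma$.

Apply Lemma 4.5 to the simplices in order of dimension, viewing $\sigma$ as a cone over its boundary and using the colors $A(\sigma)$. This gives a properly colored subdivision $\Delta$ in which $\pi(y)_i\ne0$ for every vertex $y$ of color $i$. Let $u_y$ be the primitive vector of the ray through $\pi(y)_i$, placed in the $i$-th summand of $N$.

Let $\eta\subset W_\pm$ be a facet with vertices $y_1,\dots,y_d$, ordered by color. Its vectors generate the maximal cone of $\ell^d$ containing $\pi(\eta)$. Define
$$w(\eta)=\pm\operatorname{sign}\det\big(|\pi(y_k)_j|\big)_{j,k},$$
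where the first sign is that of the copy $W_\pm$.

Let $\beta$ be a ridge missing the color $i$. All coordinates other than the $i$-th are nonzero on the interior of $\pi(\beta)$. There are two cases.

- *The $i$-th coordinate is also nonzero.* Then $\beta$ lies in two facets, whose extra vertices have the same vector. If $\beta\not\subset M$, these facets lie in one copy of $W$, on opposite sides of $\beta$. If $\beta\subset M$, they lie in different copies and fold to the same side. Either way their weights are opposite.
- *The $i$-th coordinate vanishes on $\pi(\beta)$.* Then $\beta\not\subset M$, since $M$ has positive codimension in each simplex of $L_0$. So $\beta$ lies in three facets of one copy, with extra vectors $a,b,c$. Expanding the determinant along the $i$-th row shows that their weights are equal.

Hence $\Delta$ is a colored virtual fan satisfying (R1).

*Step 4: homology.* By the local isomorphism of Step 2, the group $\mathcal F_r(\sigma)$ of a nonempty face of $\Delta$ equals $\mathcal F_r(\pi(x))$ for $x$ interior to $\sigma$. So the sheaves of $\Delta$ are those of Step 2.

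For $\tau\ne\emptyset$, the dual of $C_r(\tau)$ computes, with a shift by one, the compactly supported cohomology of the open star of $\tau$. This is the local cohomology $H^\bullet_{\{x\}}(L,\mathcal F^r)$ at an interior point $x$ of $\tau$. At every point of $L_0$ the local cohomology is free and concentrated in degree $d-1$, since $\ell^d$ is a local TPD space over $\mathbb Z$. The same therefore holds on $L$, which proves (R2).

Each point of $W\setminus Z$ lies on a segment starting in $Z$. So the group $\mathcal F_r(\emptyset)$ of $\Delta$ is $\sum_{x\in Z}\mathcal F_r(x)$, which has rank $n_r$. The dual of $C_r(\emptyset)$ has cohomology $H^{s-1}(L,\mathcal F^r)$ in degrees $s\ge2$, and $H^0(L,\mathcal F^r)/\mathcal F^r(\emptyset)$ in degree one. Since $H_0(C_r(\emptyset))=0$, the degree zero cohomology vanishes and the degree one cohomology is torsion-free.

By (4.1) and (4.2), all these cohomology groups are free. For $s<d$, the one in degree $s$ has rank
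$$[(r,s)=(p,q)]+[(d-r,d+1-s)=(p,q)].$$
The universal coefficient theorem completes the proof. ∎

For example, take $d=2$ and $(p,q)=(0,2)$. Then $Z$ is a four-cycle in $L_0=K_{3,3}$, and $L$ is the edge graph of a cube. Its first Betti number is $5$ and $n_2=4$, which leaves a defect of rank one.

### 4.4. Realization and optimality

**Theorem 4.7.** *Let $(g_{p,q})_{(p,q)\in B_d}$ be nonnegative integers with $g_{p,q}=g_{d-p,d+1-q}$. There is a unimodular $d$-dimensional fan $\Sigma$, balanced with all weights one, which is a punctured TPD space over every commutative ring $R$ and has $D_{p,q}(\Sigma;R)\cong R^{g_{p,q}}$. Moreover, $H^q_c(\Sigma,\mathcal F^p_R)\cong R^{g_{p,q}}$ for $1\le q<d$.*

*Proof.* If all $g_{p,q}$ vanish, take the fan $E$. Otherwise, note that each orbit of $*$ has exactly one member with $p+q\le d$. For each such member take $g_{p,q}$ copies of the virtual fan of Proposition 4.6. Form a color-preserving connected sum of all of them, and apply Proposition 4.4.

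By Lemma 4.3, the resulting fan $\Sigma$ has $H_q^{BM}(\Sigma,\mathcal F_p^{\mathbb Z})\cong\mathbb Z^{g_{p,q}}$ for $1\le q<d$. By Section 4.1, it is a punctured TPD space over every ring. Its integral homology is free in all degrees, so universal coefficients give both formulas for $q<d$. Finally, Proposition 3.1 gives
$$D_{p,d}(\Sigma;R)\cong H^1_c(\Sigma,\mathcal F_R^{d-p})\cong R^{g_{d-p,1}}=R^{g_{p,d}}.\qquad∎$$

**Theorem 4.8.** *Let $R$ be a nonzero commutative ring and $S\subseteq B_d$ a set of bidegrees with $q<d$. Assume that $R$ contains a field or that $S$ is closed downwards. The following are equivalent.*

1. *Every $d$-dimensional punctured TPD space over $R$ with $H_q^{BM}(\Sigma,\mathcal F_p^R)=0$ for all $(p,q)\in S$ satisfies TPD over $R$.*
2. *The set $S$ is complete.*

*For arbitrary nonzero $R$ and arbitrary $S$, the equivalence holds if (1) also assumes $H^q_c(\Sigma,\mathcal F^p_R)=0$ for $(p,q)\in S$.*

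*Proof.* Theorem 3.3 shows that (2) implies (1) in each version. If $S$ misses an orbit, apply Theorem 4.7 to the indicator function of that orbit. The resulting fan has both kinds of vanishing on $S$, and does not satisfy TPD. ∎

The same fans show that Corollary 3.4 fails in dimension $c$ whenever $S_c$ is not complete.

Our examples have no torsion. We have therefore not classified the sets $S$, not closed downwards, for which Borel–Moore vanishing alone suffices over $\mathbb Z$. That depends on the following question.

**Question 4.9.** Which torsion subgroups occur in the groups $D_{p,q}(\Sigma;\mathbb Z)$ of a punctured TPD space over $\mathbb Z$?

## 5. Fans with matroidal stars

We now use the Hodge–Riemann relations on the stars to obtain further vanishing. Supports are compared up to integral linear isomorphism.

**Theorem 5.1.** *Let $\Sigma$ be a $d$-dimensional fan with all weights one. Suppose that $\Sigma^\gamma$ is supported on a Bergman fan for every $\gamma\ne v$. Then $H_q^{BM}(\Sigma,\mathcal F_p^{\mathbb Q})=0$ for $p+2\le q\le d-p-1$.*

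*Proof.* It suffices to show $H^q_c(\Sigma,\mathcal F^p_{\mathbb R})=0$. Subdivision preserves this group. It also preserves the hypothesis, since the product of a Bergman fan with a linear space is supported on a Bergman fan. So we may assume that $\Sigma$ is a subfan of a unimodular projective fan.

Let $A(\Sigma)$ be the real Chow ring, generated by classes $x_\rho$ indexed by the rays. Choose a strictly convex class $\omega=\sum_\rho a_\rho x_\rho$ with all $a_\rho>0$. We use two known results.

- For $\sigma\ne v$, the ring $A(\Sigma^\sigma)$ satisfies Poincaré duality, hard Lefschetz and the Hodge–Riemann relations with respect to $\omega$. This holds for Bergman fans [AHK18, Theorem 1.4], and passes to any simplicial fan with the same support that admits a strictly convex class [ADH23, Theorem 1.6].
- For the canonical compactifications, there are ring isomorphisms $\bigoplus_pH^p(\overline{\Sigma^\sigma},\mathcal F^p)\cong A(\Sigma^\sigma)$, and $H^b(\overline{\Sigma^\sigma},\mathcal F^p)=0$ for $b>p$. If $\Sigma^\sigma$ is a local TPD space, these groups also vanish for $b<p$ [AP24b, Theorems 1.1 and 1.3].

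In degree one, the isomorphism sends a cellular cocycle $\xi$ to $\sum_\rho\xi_{\overline\rho}(u_\rho)x_\rho$, where $u_\rho$ is the primitive vector of $\rho$. The cocycle condition on the compactified two-dimensional cones shows that it commutes with restriction to a star. Since Chow rings are generated in degree one, this holds in all degrees.

*Step 1: reduction to Chow rings.* Put $V^k=\bigoplus_{\dim\sigma=k}A(\Sigma^\sigma)$, and let $\delta\colon V^k\to V^{k+1}$ be the alternating sum of the restrictions. The boundary of $\overline\Sigma$ is covered by the closed sets $\overline{\Sigma^\rho}$, whose nonempty intersections are the $\overline{\Sigma^\sigma}$. This gives a spectral sequence
$$E_1^{k,b}=\bigoplus_{\dim\sigma=k}H^b(\overline{\Sigma^\sigma},\mathcal F^p)\ \Longrightarrow\ H_c^{k+b}(\Sigma,\mathcal F^p).$$
In total degree $q>p$, only $E_1^{q-p,p}$ can be nonzero. So it suffices to show that $\delta$ is exact at $V^k$ in Chow degree $p$ whenever $k\ge2$ and $k+2p<d$.

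*Step 2: operators.* Each $A(\Sigma^\sigma)$ is a quotient of $A(\Sigma)$. Multiplication by $x_\rho$ induces the Gysin map $A(\Sigma^{\sigma+\rho})\to A(\Sigma^\sigma)$, which commutes with the degree maps.

Introduce anticommuting symbols $\theta_\rho$, and view $\bigoplus_kV^k$ as the quotient $\bigoplus_\sigma A(\Sigma^\sigma)\,\theta_\sigma$ of $A(\Sigma)\otimes\bigwedge\langle\theta_\rho\rangle$. Then $\delta$ is multiplication by $\sum_\rho\theta_\rho$. The operator $\psi=\sum_\rho a_\rho x_\rho\,\partial/\partial\theta_\rho$ descends to this quotient as a sum of Gysin maps. Both operators commute with $\omega$, and
$$\delta\psi+\psi\delta=\omega.$$
They are adjoint for the pairing $(\alpha,\beta)=\sum_\sigma\big(\prod_{\rho\preceq\sigma}a_\rho\big)\deg(\alpha_\sigma\beta_\sigma)$.

Let $k\ge1$, and let $x\in V^k$ be primitive of Chow degree $j$. This means $\omega^{m+1}x=0$, where $m=d-k-2j\ge0$. Write $e_r(x)=\omega^rx/r!$ and $e_{-1}(x)=0$. By the Lefschetz decomposition, the formulas
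$$\Lambda e_r(x)=(m-r+1)\,e_{r-1}(x),\qquad\star e_r(x)=(-1)^je_{m-r}(x)\qquad(0\le r\le m)$$
define operators on $V^k$. In Chow degree $p$ we have $[\Lambda,\omega]=d-k-2p$. By the Hodge–Riemann relations, $\langle\alpha,\beta\rangle=(\alpha,\star\beta)$ is an inner product. The adjoints for it are $\delta^\dagger=\star\psi\star$ and $\psi^\dagger=\star\delta\star$.

*Step 3: the Nakano identity.* Let $\phi$ be $\delta$ or $\psi$, and let $x$ be primitive as above. Since $\omega^{m+1}\phi x=0$, the Lefschetz decomposition of $\phi x$ has the form $y+\omega z$. Here $y$ and $z$ are primitive, with $m-1$ and $m+1$ in place of $m$. Their Chow degrees are $j,j-1$ for $\phi=\delta$, and $j+1,j$ for $\phi=\psi$.

From $\phi\,e_r(x)=e_r(y)+(r+1)e_{r+1}(z)$ we compute
$$[\Lambda,\phi]\,e_r(x)=-e_{r-1}(y)+(m-r+1)\,e_r(z).$$
The same formula shows that $\star\phi\star e_r(x)$ equals this expression for $\phi=\psi$, and its negative for $\phi=\delta$. Thus $\delta^\dagger=[\Lambda,\psi]$ and $\psi^\dagger=-[\Lambda,\delta]$. On $V^k$ with $k\ge2$, in Chow degree $p$, it follows that
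$$(\delta\delta^\dagger+\delta^\dagger\delta)-(\psi\psi^\dagger+\psi^\dagger\psi)=[\Lambda,\delta\psi+\psi\delta]=d-k-2p.$$
If $k+2p<d$, then $\delta\delta^\dagger+\delta^\dagger\delta$ is positive definite there. So $\delta$ is exact, as required. ∎

**Corollary 5.2.** *A fan as in Theorem 5.1, with $d\ge2$, satisfies TPD over $\mathbb Q$ if and only if $D_{p,q}(\Sigma;\mathbb Q)=0$ whenever $p+q=d$, and whenever $p+q<d$ and $q\le p+1$.*

*Proof.* Such a fan is a punctured TPD space. By Corollary 3.2, only the bidegrees with $p+q\le d$ need checking. Theorem 5.1 covers those that are not listed. ∎

This removes $\lfloor(d-1)^2/4\rfloor$ of the $d(d+1)/2$ conditions. We do not know whether it is sharp.

**Question 5.3.** Which tables $(\dim D_{p,q}(\Sigma;\mathbb Q))$ occur for the fans of Theorem 5.1?
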